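\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Claim}{Claim}

\begin{document}

\title{On uniform sinks: finiteness without invariant manifolds
\footnote{2020 Mathematics Subject Classification. 37D30, 37C27}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Yang and Zhang
\cite{YaZ13}: for fixed $\alpha,T>0$, a vector field whose singularities are
hyperbolic or sectionally dissipative has finitely many $(\alpha,T)$-uniform
sinks. The proof compares two sinks directly with each other. It uses no
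invariant manifolds, and it treats both kinds of singularities at once.
\end{abstract}

\section{Introduction}

The purpose of this note is to prove by elementary means the finiteness theorem
of Yang and Zhang \cite{YaZ13}, which extends theorems of Pliss \cite{Pli72}
and Liao \cite{Lia89}.

Throughout, $X$ is a $C^1$ vector field on a compact Riemannian manifold $M$
without boundary, $\phi_t$ is its flow and $\Phi_t=d\phi_t$ is its
\emph{tangent flow}. The zeros of $X$ are the \emph{singularities}, and the
other points are \emph{regular}. Periodic orbits are understood to consist of
regular points. For a tangent vector $w\neq0$, let $P_w$ be the orthogonal
projection onto $w^\perp$. At a regular point $x$, the \emph{linear Poincar\'e
flow} is
$$\psi_t(x)=P_{X(\phi_t(x))}\circ\Phi_t|_{X(x)^\perp}.$$

Let $\alpha,T>0$. A periodic orbit $\Gamma$ of period $\pi(\Gamma)$ is an
\emph{$(\alpha,T)$-uniform sink} if, for some integer $m\ge1$ and some
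partition $0=t_0<\dots<t_n=m\pi(\Gamma)$ with steps at most $T$,
$$\prod_{i=1}^n\|\psi_{t_i-t_{i-1}}(\phi_{t_{i-1}}(x))\|
\le {\rm e}^{-\alpha m\pi(\Gamma)}\qquad\text{for all }x\in\Gamma.$$
A singularity $\sigma$ is \emph{sectionally dissipative} if the eigenvalues
$\lambda_i$ of $DX(\sigma)$, listed with multiplicity, satisfy
${\rm Re}(\lambda_i+\lambda_j)\le0$ whenever $i\neq j$.

\begin{theoremalph}[Yang--Zhang]\label{Thm:main}
Suppose that each singularity of $X$ is hyperbolic or sectionally dissipative.
Then, for all $\alpha,T>0$, the set of $(\alpha,T)$-uniform sinks of $X$ is
finite.
\end{theoremalph}

We will obtain the conclusion under a weaker assumption, which both kinds of
singularities clearly satisfy:
\begin{equation}\tag{$*$}\label{Eq:star}
\text{no singularity has both a zero and a positive real eigenvalue.}
\end{equation}

Pliss \cite{Pli72} treated systems without singularities, where the basin of
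every uniform sink contains a ball of a fixed radius. Liao \cite{Lia89} treated
star vector fields. He found in each basin a ball of radius $\delta|X(x)|$
around a suitable point $x$ of the sink. When these points tend to a
singularity, he showed that the basins meet a one-dimensional unstable
manifold, which has only two branches. Other proofs of the estimate on the
radius were given by Gan and Yang \cite{GaY13} and, for non-degenerate
singularities, by Crovisier and Yang \cite{CrY23}. Yang and Zhang \cite{YaZ13}
quote this estimate, and replace the unstable manifold by a locally invariant
curve given by the plaque family theorem. They then distinguish three kinds of
dynamics on the curve, using a strong stable foliation and a uniqueness lemma
for central manifolds.

The present proof is shorter for three reasons.
\begin{itemize}
\item The main one is that no invariant curve is needed. Near the singularity
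two sinks run in almost the same direction. The one that is behind has to leave
the neighborhood, because it is periodic, and on its way out it passes too
close to the other (Proposition~\ref{Pro:meeting}). The central manifold, the
foliation and the three cases all disappear.

\item The common direction is the end point of a curve of finite length on a
sphere (Lemma~\ref{Lem:direction}). This replaces the closing argument and the
dominated splitting of \cite{YaZ13}.

\item In place of Liao's stable manifold theorem, a first order estimate of the
distance to a periodic orbit is enough (Lemma~\ref{Lem:isolation}). We prove
it in full, without sectional Poincar\'e maps.
\end{itemize}

Several ideas are borrowed. The selection of contracted points is that of
Pliss. The rescaling by $|X|$ is Liao's, and Lemma~\ref{Lem:isolation} is a
weak form of his estimate. Working on the unit tangent bundle goes back to
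\cite{Lia89,LGW05}. From \cite{YaZ13} we take the use of the derivative of the
flow on the unit sphere at a singularity, the combination of a thin cone with
the invertibility of the transverse part of $DX(\sigma)$, and the second
selection of contracted points with a weaker rate. No result of these papers is
assumed.

\section{Preliminaries}

We suppose $\dim M\ge2$, since in dimension one each periodic orbit is a
component of $M$. Take $K>0$ with $\|\Phi_t\|\le{\rm e}^{K|t|}$ for all $t$.
Since $\Phi_t(X(x))=X(\phi_t(x))$, we have $\psi_{t+s}=\psi_t\circ\psi_s$, and
therefore
\begin{equation}\label{Eq:bounds}
{\rm e}^{-K|t|}\le\|\psi_t(x)\|\le{\rm e}^{K|t|}.
\end{equation}
Fix $\alpha$ and $T$, define $\tau>0$ by ${\rm e}^{2KT-\alpha\tau}=1/5$, and
put $f=\phi_\tau$.

\subsection{The rescaling and the selection of Pliss}

The unit tangent bundle $S^1M$ is compact and carries the flow
$\Phi^1_t(u)=\Phi_t(u)/|\Phi_t(u)|$. Let $a(u)$ be the norm of the derivative
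at $u$ of the restriction of $\Phi^1_\tau$ to the fiber containing $u$.
Explicitly,
$$a(u)=\frac{\|P_{\Phi_\tau(u)}\circ\Phi_\tau|_{u^\perp}\|}{|\Phi_\tau(u)|}.$$
This is a positive continuous function on $S^1M$. Put
$a_k(u)=\prod_{j=0}^{k-1}a(\Phi^1_{j\tau}(u))$.

For a regular point $x$, let $u_x=X(x)/|X(x)|$, so that
$\Phi^1_t(u_x)=u_{\phi_t(x)}$. Writing $a_k(x)$ for $a_k(u_x)$, we have
\begin{equation}\label{Eq:ak}
a_k(x)=\frac{|X(x)|}{|X(f^k(x))|}\prod_{j=0}^{k-1}\|\psi_\tau(f^j(x))\|.
\end{equation}

\begin{Definition}
Let $\theta>1$. A unit vector $u$ is \emph{$\theta$-contracted} if
$a_k(u)\le\theta^{-k}$ for all $k\ge0$. A regular point $x$ is
\emph{$\theta$-contracted} if $u_x$ is.
\end{Definition}

The identity $a_{l+k}(x)=a_l(x)\,a_k(f^l(x))$ gives the following selection
rule:
\begin{equation}\label{Eq:Pliss}
\text{if }\ \theta^la_l(x)=\max_{k\ge l}\theta^ka_k(x),\
\text{ then $f^l(x)$ is $\theta$-contracted.}
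\end{equation}

\begin{Lemma}\label{Lem:Pliss}
Every $(\alpha,T)$-uniform sink $\Gamma$ contains a $4$-contracted point.
\end{Lemma}

\begin{proof}
Fix $p\in\Gamma$, and call
$\prod_i\|\psi_{s_i-s_{i-1}}(\phi_{s_{i-1}}(p))\|$ the weight of a partition
$(s_i)$. Repeat periodically the partition in the definition of a uniform sink,
and cut it at time $k\tau$. We get a partition of $[0,k\tau]$ with steps at
most $T$ and weight at most $C{\rm e}^{-\alpha k\tau}$, where
$C={\rm e}^{(K+\alpha)m\pi(\Gamma)}$.

Insert the points $\tau,2\tau,\dots,(k-1)\tau$. By \eqref{Eq:bounds}, each
insertion multiplies the weight by at most ${\rm e}^{2KT}$. Then delete all the
other interior points, which does not increase the weight. Thus
$$\prod_{j=0}^{k-1}\|\psi_\tau(f^j(p))\|
\le C{\rm e}^{(2KT-\alpha\tau)k}=C5^{-k}.$$
As $|X|$ is bounded away from zero on $\Gamma$, \eqref{Eq:ak} shows that
$4^ka_k(p)\to0$. This sequence therefore has a largest term, and
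\eqref{Eq:Pliss} applies.
\end{proof}

\subsection{The isolation of contracted points}

\begin{Lemma}\label{Lem:isolation}
There is $\delta>0$ with the following property. If $x$ is a $3$-contracted
periodic point and $\Gamma$ is a periodic orbit with
$d(x,\Gamma)\le\delta|X(x)|$, then $x\in\Gamma$.
\end{Lemma}

\begin{proof}
We first consider one iterate of $f$.

\begin{Claim}
There is $\delta>0$ such that, if $z$ is regular and $d(z,y)\le\delta|X(z)|$,
then some point $y'$ of the orbit of $y$ satisfies
$$d(f(z),y')\le2\|\psi_\tau(z)\|\,d(z,y).$$
\end{Claim}

\begin{proof}[Proof of the Claim]
Use normal coordinates centered at $z$ and at $f(z)$. Let $v$ be the coordinate
of $y$, so that $|v|=d(z,y)$, and let $w=X(f(z))$. The symbols $O$ and $o$
refer to $\delta\to0$. They are uniform in $z$ and $y$, because $M$ is compact
and $X$ and $f$ are $C^1$. Write
$$f(y)=\Phi_\tau(v)+o(|v|),\qquad \Phi_\tau(v)=\nu-sw,\qquad \nu\perp w.$$
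Since $w=\Phi_\tau(X(z))$, we have $\nu=\psi_\tau(z)(P_{X(z)}v)$, and so
$|\nu|\le\|\psi_\tau(z)\||v|$. Moreover $|sw|\le{\rm e}^{K\tau}|v|$ and
$|w|\ge{\rm e}^{-K\tau}|X(z)|$, so $s=O(\delta)$.

We cancel the term $-sw$ by flowing for time $s$. For $|t|\le|s|$,
\begin{align*}
d(\phi_t(f(y)),f(z))
&\le d(\phi_{t+\tau}(y),\phi_{t+\tau}(z))+d(\phi_t(f(z)),f(z))\\
&\le{\rm e}^{K(\tau+|s|)}|v|+{\rm e}^{K|s|}|sw|=O(|v|).
\end{align*}
Hence $X=w+O(|v|)$ along this arc of the orbit of $y$. Integrating,
$$y':=\phi_s(f(y))=f(y)+sw+O(\delta|v|)=\nu+o(|v|).$$
For small $\delta$ the error is at most ${\rm e}^{-K\tau}|v|$, which is at most
$\|\psi_\tau(z)\||v|$ by \eqref{Eq:bounds}.
\end{proof}

For regular $z$, put $r(z)=d(z,\Gamma)/|X(z)|$. Apply the Claim to a point
$y\in\Gamma$ nearest to $z$. By \eqref{Eq:ak}, $r(z)\le\delta$ implies
$r(f(z))\le2a_1(z)r(z)$. By induction,
$$r(f^k(x))\le2^ka_k(x)\,\delta\le(2/3)^k\delta\qquad\text{for all }k\ge0.$$
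So the orbit of $x$ is at distance zero from $\Gamma$. Both orbits are compact,
hence they coincide.
\end{proof}

\section{The limit direction at the singularity}

Let $\sigma$ be a singularity and $A=DX(\sigma)$, so that
$\Phi_t={\rm e}^{tA}$ on $T_\sigma M$. The next lemma is the only place where
\eqref{Eq:star} is used.

\begin{Lemma}\label{Lem:direction}
If $u\in S^1_\sigma M$ is $4$-contracted, then $\Phi^1_t(u)$ converges as
$t\to+\infty$ to a unit eigenvector $\xi$ of $A$, and $a(\xi)<1$. If
\eqref{Eq:star} holds, then $B=P_\xi A|_{\xi^\perp}$ is invertible.
\end{Lemma}

\begin{proof}
On the sphere $S^1_\sigma M$ the flow $\Phi^1_t$ is smooth, and its derivative
transports the velocity of the orbit $u(t)=\Phi^1_t(u)$. Hence, for $k\ge0$ and
$0\le t\le\tau$,
$$|u'(k\tau+t)|\le{\rm e}^{2K\tau}a_k(u)|u'(0)|
\le{\rm e}^{2K\tau}4^{-k}|u'(0)|.$$
The forward orbit thus has finite length and converges. Its limit $\xi$ is
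fixed by the flow, which means that $A\xi=\lambda\xi$ for some real $\lambda$.
By continuity, $a(\xi)=\lim_k a_k(u)^{1/k}\le1/4$.

With respect to ${\mathbb R}\xi\oplus\xi^\perp$, the map $A$ is block
triangular with diagonal blocks $\lambda$ and $B$. So
${\rm e}^{-\lambda\tau}\|{\rm e}^{\tau B}\|=a(\xi)<1$. If $B$ were not
invertible, then $0$ would be an eigenvalue of $A$, and
$\|{\rm e}^{\tau B}\|\ge1$ would force $\lambda>0$. This is excluded by
\eqref{Eq:star}.
\end{proof}

\section{The comparison of two periodic orbits}

In this section $\xi$ is a unit eigenvector of $A=DX(\sigma)$ such that
$a(\xi)<1$ and $B=P_\xi A|_{\xi^\perp}$ is invertible. We work in normal
coordinates centered at $\sigma$. Norms, projections and the normalization of
directions are Euclidean, except in the statement of
Proposition~\ref{Pro:meeting}. On $T_\sigma M$ they agree with the Riemannian
ones.

\begin{Lemma}\label{Lem:cone}
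For every $\varepsilon>0$ there are a closed ball $U$ centered at $\sigma$ and
a neighborhood $D$ of $\xi$ in the unit sphere such that, for every regular
point $y$ and every $t\ge0$,
$$u_y\in D\ \text{ and }\ \phi_{[0,t]}(y)\subset U
\quad\Longrightarrow\quad|u_{\phi_t(y)}-\xi|<\varepsilon.$$
\end{Lemma}

\begin{proof}
On $S^1_\sigma M$, the flow $\Phi^1_t$ fixes $\xi$, and the derivative of
$\Phi^1_\tau$ at $\xi$ has norm $a(\xi)<1$. So a small closed ball $D$ around
$\xi$ in this sphere satisfies
$$\Phi^1_\tau(u)\in{\rm Int}\,D,\qquad|\Phi^1_s(u)-\xi|<\varepsilon
\qquad(u\in D,\ 0\le s\le\tau).$$
As $D\times[0,\tau]$ is compact, both properties persist when the base point of
$u$ moves in a small ball $U$ around $\sigma$. The first gives
$u_{f^j(y)}\in D$ whenever $0\le j\tau\le t$, by induction on $j$. The second
then covers the times in between.
\end{proof}

\begin{Proposition}\label{Pro:meeting}
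For every $\delta>0$ there is an open neighborhood $V$ of $\xi$ in $S^1M$ with
the following property. If $x$ and $y$ are periodic points with
$u_x,u_y\in V$, then, after exchanging $x$ and $y$ if necessary,
$$d(x,{\rm Orb}(y))\le\delta|X(x)|.$$
\end{Proposition}

\begin{proof}
Choose $c>0$ with $|Bv|\ge2c|v|$ for all $v\perp\xi$. Put $L=\|A\|+c$ and
$\varepsilon=\min\{c/(2L),\,c\delta/16\}$, so that $\varepsilon\le1/2$. Take
$U$ and $D$ from Lemma~\ref{Lem:cone}. Shrink $U$ so that, on $U$, we have
$\|DX-A\|\le c$ and the Euclidean and Riemannian norms differ by a factor at
most $2$. Let $5R$ be the radius of $U$. Let $V$ consist of the directions in
${\rm Int}\,D$ based at distance less than $R$ from $\sigma$.

Consider the height $h(z)=\langle z,\xi\rangle$. We may assume
$h(y)\le h(x)$, and we have $h(x)<h(y)+2R$. As long as the forward orbit of $y$
stays in $U$, Lemma~\ref{Lem:cone} gives
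$$\frac{d}{dt}h(\phi_t(y))\ge(1-\varepsilon)|X(\phi_t(y))|
\ge\frac12|X(\phi_t(y))|>0.$$
The height cannot increase forever on a periodic orbit, so the orbit reaches
$\partial U$. When it first does so, it has covered a length of at least $4R$,
and its height has grown by at least $2R$. It has therefore passed through a
point $z\in U$ with $h(z)=h(x)$ and $|u_z-\xi|<\varepsilon$.

Let $v=z-x$. Then $v\perp\xi$ and $|X(z)-X(x)-Av|\le c|v|$, so
$$|P_\xi(X(z)-X(x))|\ge|Bv|-c|v|\ge c|v|.$$
On the other hand, $u_x$ and $u_z$ are both within $\varepsilon$ of $\xi$, and
$|X(z)|\le|X(x)|+L|v|$. So
$$|P_\xi(X(z)-X(x))|\le\varepsilon\bigl(|X(z)|+|X(x)|\bigr)
\le2\varepsilon|X(x)|+\frac c2|v|.$$
Together these give $|v|\le(4\varepsilon/c)|X(x)|\le(\delta/4)|X(x)|$.
Returning to the Riemannian metric costs a factor at most $4$.
\end{proof}

\section{The proof of Theorem \ref{Thm:main}}

Assume \eqref{Eq:star}, and suppose that $\Gamma_1,\Gamma_2,\dots$ are pairwise
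distinct $(\alpha,T)$-uniform sinks. Let $\delta$ be given by
Lemma~\ref{Lem:isolation}. By Lemma~\ref{Lem:Pliss}, each $\Gamma_n$ contains a
$4$-contracted point $x_n$. Passing to a subsequence, we may assume that
$u_{x_n}$ converges to a unit vector $u$, based at a point $\sigma$. By
continuity, $u$ is $4$-contracted.

If $\sigma$ were regular, we would have $d(x_n,x_{n+1})\le\delta|X(x_n)|$ for
large $n$, contrary to Lemma~\ref{Lem:isolation}. So $\sigma$ is a singularity.
Let $\xi=\lim_{t\to+\infty}\Phi^1_t(u)$ be given by Lemma~\ref{Lem:direction},
and let $V$ be given by Proposition~\ref{Pro:meeting} for $\xi$ and $\delta$.
Fix $N$ such that $\Phi^1_{k\tau}(u)\in V$ for all $k\ge N$.

We now select contracted points whose directions lie in $V$. Since
$3^ka_k(x_n)\le(3/4)^k$, the maximum of $3^ka_k(x_n)$ over $k\ge N$ is attained
at some $k_n\ge N$. By \eqref{Eq:Pliss}, the point
$y_n=f^{k_n}(x_n)\in\Gamma_n$ is $3$-contracted. The sequence $(k_n)$ is
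bounded, because
$$(3/4)^{k_n}\ge3^{k_n}a_{k_n}(x_n)\ge3^Na_N(x_n)\ge(3\min a)^N>0.$$
Passing to a further subsequence, we may assume that $k_n$ is a constant
$k\ge N$. Then $u_{y_n}=\Phi^1_{k\tau}(u_{x_n})$ converges to
$\Phi^1_{k\tau}(u)\in V$, so $u_{y_n}\in V$ for all large $n$.

By Proposition~\ref{Pro:meeting}, there are $i\neq j$ with
$d(y_i,\Gamma_j)\le\delta|X(y_i)|$. Lemma~\ref{Lem:isolation} then gives
$\Gamma_i=\Gamma_j$, a contradiction. \qed

\end{document}
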